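\documentclass{amsart}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\nt}{\noindent}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Short Proof of the $J$-Function Formula for Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $F$ be the manifold of flags of subspaces of dimensions $s_1<\dots<s_l$ in $\CC^n$, and put $s_0=0$, $s_{l+1}=n$. The diagonal torus $T\subset GL(n,\CC)$ acts on $F$ and on the universal bundles
$$S_1\subset\dots\subset S_l\subset S_{l+1}=\CC^n\otimes\mathcal O_F.$$
Write $H_{i,j}$, $1\le j\le s_i$, for the equivariant Chern roots of $S_i^\vee$, so that the $H_{l+1,j}=\lambda_j$ are the equivariant parameters. A curve class is recorded by its degrees $d=(d_1,\dots,d_l)$ on the bundles $S_i^\vee$. The coefficients of the $J$-function of $F$ are $J_0=1$ and, for $d\ne0$, the series in $1/\hbar$ determined by the one-point genus zero Gromov-Witten invariants:
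$$\int_F J_d\wedge\gamma=\sum_{k\ge0}\hbar^{-k-2}\langle\tau_k(\gamma)\rangle_d
=\int_{\overline M_{0,1}(F,d)}\frac{ev^*\gamma}{\hbar(\hbar-\psi)}.$$

Bertram, Ciocan-Fontanine and Kim computed these coefficients in \cite[Theorem 1]{BCK2}. For an integer $m$, set
$$[u]_m=\frac{\prod_{k=-\infty}^m(u+k\hbar)}{\prod_{k=-\infty}^0(u+k\hbar)}.$$

\begin{theorem}
In the $T$-equivariant cohomology of $F$, and hence also in ordinary cohomology, $J_d$ is equal to
$$I_d:=\sum_{(d_{i,j})}\ \prod_{i=1}^l\
\frac{\prod_{1\le j\ne j'\le s_i}[H_{i,j}-H_{i,j'}]_{d_{i,j}-d_{i,j'}}}
{\prod_{1\le j\le s_i,\ 1\le j'\le s_{i+1}}[H_{i,j}-H_{i+1,j'}]_{d_{i,j}-d_{i+1,j'}}}.$$
The sum is over integers $d_{i,j}\ge0$ with $\sum_jd_{i,j}=d_i$ for $i\le l$, and $d_{l+1,j}=0$.
\end{theorem}

We give a proof whose only input from Gromov-Witten theory is the localization formula on $\overline M_{0,1}(F,d)$. At a torus fixed point, both sides become rational functions of one variable, and we compare their poles. The obstacle to doing this directly is that the summands of $I_d$ have many more poles than $J_d$, including multiple ones. But after division by the Gamma class, $I_d$ is the sum of one symmetric function over a coset of a lattice. Every pole of such a sum is cancelled by a reflection. Moreover, the recursion that characterizes $J_d$ says only that two adjacent fixed points give the same coset. So no residue of $I_d$ has to be computed.

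\medskip

\nt {\bf Remarks.} The proof in \cite{BCK2} compares the graph space with a product of Quot schemes by mapping both to a linear sigma model. It uses the smoothness and irreducibility of hyperquot schemes, the fixed loci and Euler classes found in \cite{BCK1}, and a push-forward formula of Brion. The approaches through hyperquot fixed loci \cite{LLY}, based quasimaps \cite{Bra}, and wall-crossing followed by abelianization \cite{CK}, \cite{Web} also need a second compactification of the space of maps and a theorem comparing it with stable maps. None of this is used here, nor is the toric mirror theorem.

The closest earlier proofs are those of Givental and Yan \cite{GY} for Grassmannians and Yan \cite{Yan} for flag manifolds, both in $K$-theory. They obtain the fixed point recursion from that of the abelian quotient. For flag manifolds this requires an enlarged torus and a vanishing theorem for broken orbits. Oh \cite{Oh} treats flag bundles by computing residues and checking a polynomiality condition on quasimap spaces.

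The ideas of \S2 and \S3 are known, and proofs are included for completeness. The recursion and its use to characterize $J$-functions are due to Givental \cite{Giv}; see Kim \cite{Kim} for homogeneous spaces. Milanov \cite{Mil} shows, for all GKM manifolds, that the Gamma class cancels the poles of $J$ and that the quotients at the fixed points are related, and applies this to central charges. Products of Gamma functions like the one in \S4 are also familiar, for example from the master functions of Tarasov and Varchenko \cite{TV}. What this note adds is the argument of \S5, which also applies to isotropic flags (Theorem 2).

\tableofcontents

\section{Fixed points of the flag manifold.}

\nt {\bf (2.1)\quad Weights and invariant curves.}

We recall some classical facts. A $T$-fixed point $p\in F$ is a coordinate flag, given by sets $P_1\subset\dots\subset P_{l+1}=\{1,\dots,n\}$ with $|P_i|=s_i$. Equivariant classes are determined by their restrictions to these points. The weights of $S_i^\vee$ at $p$ are the $\lambda_a$ with $a\in P_i$, and the weights of $T_pF$ are
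\begin{equation}
\lambda_a-\lambda_b,\qquad a\in P_i,\quad b\in P_{i+1}\setminus P_i,\quad 1\le i\le l.\tag{2.1.1}
\end{equation}
No two of them are proportional. The irreducible invariant curves through $p$ are copies of $\PP^1$, one for each tangent weight $\chi$. Given $p$ and $\chi$, we always write $p'$ for the other fixed point on this curve and $\beta$ for its degree. The point $p'$ is the image of $p$ under the reflection $r_\chi$, which for $\chi=\lambda_a-\lambda_b$ exchanges $a$ and $b$, and
\begin{equation}
c_1(S_i^\vee)|_{p'}=c_1(S_i^\vee)|_p-\beta_i\chi.\tag{2.1.2}
\end{equation}

Put $|d|=\sum d_i$, and write $d\ge0$ if all $d_i\ge0$. For such $d$,
\begin{equation}
c_1(d):=\int_dc_1(TF)=\sum_{i=1}^l(s_{i+1}-s_{i-1})d_i\ \ge\ 2|d|.\tag{2.1.3}
\end{equation}

\medskip

\nt {\bf (2.2)\quad A uniqueness lemma.}

Give the $\lambda_a$ complex values that are linearly independent over $\QQ$, and set
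$$\Gamma_p(z)=\prod_{\chi}\Gamma(1+z\chi),$$
the product being over the weights of $T_pF$. This function has no zeros. Its poles are the points $z=-m/\chi$ with $m\ge1$. These points are all distinct, so the poles are simple.

\medskip

\nt {\bf (2.2.1)\quad Definition.} {\it Let $f^p_d(z)$ be rational functions, indexed by the fixed points $p$ and by $d\in\ZZ^l$, with $f^p_0=1$ and $f_d^p=0$ unless $d\ge0$. The family is {\em admissible} if:
\begin{enumerate}
\item[(a)] each $f^p_d/\Gamma_p$ is entire;
\item[(b)] for each weight $\chi$ of $T_pF$ and each $m\ge1$, the functions $f^p_d/\Gamma_p$ and $f^{p'}_{d-m\beta}/\Gamma_{p'}$ take the same value at $z=-m/\chi$;
\item[(c)] for $d\neq0$, $f^p_d(z)\to0$ as $z\to\infty$.
\end{enumerate}}

\medskip

\nt {\bf (2.2.2)\quad Lemma.} {\it There is at most one admissible family.}

\medskip

{\bf Proof:} Let $g^p_d$ be the difference of two such families, and use induction on $|d|$ for $d\ge0$. We have $g_0^p=0$. For $d\ne0$, condition (b) and the induction hypothesis show that the entire function $g^p_d/\Gamma_p$ vanishes at every pole of $\Gamma_p$. These poles are simple, so $g^p_d$ is entire. By (c) it is zero. \qed

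\section{The Gromov-Witten side.}

\nt {\bf (3.1)\quad Givental's recursion.}

We use the localization formula in the following form (\cite{Kon}, \cite{GP}). Since $TF$ is globally generated, $M_d=\overline M_{0,1}(F,d)$ is a smooth proper stack of dimension $\dim F+c_1(d)-2$ for $d\ne0$. A stable map $f:(C,o)\to F$ is fixed by $T$ exactly when its nodes, marked point and contracted components map to fixed points, and each remaining component covers an invariant curve with no branching away from the two fixed points. The normal bundle $N_Z$ of a fixed component $Z$ is the moving part of
$$H^0(C,f^*TF)+{\rm Def}(C,o)-{\rm Aut}(C,o),$$
and, with $e$ denoting the equivariant Euler class,
\begin{equation}
J_d|_p=\sum_{ev(Z)=p}\ \int_Z\frac{e(T_pF)}{\hbar(\hbar-\psi)\,e(N_Z)}.\tag{3.1.1}
\end{equation}
This is a rational function of $(\lambda,\hbar)$, homogeneous of degree $-c_1(d)$. There are two kinds of terms.

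Suppose first that $o$ lies on a contracted component. The maximal connected contracted subcurve through $o$ meets some number $k$ of noncontracted components, with $2\le k\le|d|$. The class $\psi|_Z$ is pulled back from $\overline M_{0,k+1}$, on which $T$ acts trivially, so $\psi^{k-1}=0$. Hence these terms add up to a polynomial $B(1/\hbar)$ of degree at most $|d|$.

Otherwise $o$ lies on a component $C_0$ that is an $m$-fold cover of the invariant curve with some tangent weight $\chi$ at $p$. Then $\psi|_Z=\omega:=-\chi/m$, and $\omega$ is also the tangent weight of $C_0$ at the point over $p'$. Put
$$E=E_{\chi,m}=e\big(H^0(C_0,f^*TF)^{\rm mov}\big)\big/e(T_pF).$$
If $d\ne m\beta$, removing $C_0$ leaves an arbitrary point of a fixed component $Z'\subset M_{d-m\beta}$ with $ev(Z')=p'$. The normalization sequence and the smoothing of the node give
$$\frac{e(T_pF)}{e(N_Z)}=\frac1E\cdot\frac{e(T_{p'}F)}{(\omega-\psi')\,e(N_{Z'})},$$
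where $\psi'$ is the cotangent class on $Z'$. The class $\omega-\psi'$ is invertible, because no tangent weight at $p'$ is a positive multiple of $\chi$. By (3.1.1), the integrals of the last fraction over all $Z'$ add up to $\omega J_{d-m\beta}|_{p'}(\omega)$, the argument indicating that $\hbar=\omega$. If $d=m\beta$, the same factor $\omega=\omega J_0$ comes from ${\rm Aut}(C_0,o)$. Dividing by the order $m$ of the group of deck transformations of $C_0$, we obtain
\begin{equation}
J_d|_p=B(1/\hbar)+\sum_{\chi,m}\frac{\omega\,J_{d-m\beta}|_{p'}(\omega)}{\hbar\,(\chi+m\hbar)\,E_{\chi,m}}.\tag{3.1.2}
\end{equation}

\medskip

\nt {\bf (3.2)\quad Division by the Gamma class.}

With $\lambda$ as in (2.2), let $J^p_d(z)$ be the result of substituting $(z\lambda,1)$ for $(\lambda,\hbar)$ in $J_d|_p$. This makes sense, because the factors of the denominators in (3.1.1) that do not involve $\hbar$ are nonzero linear forms in $\lambda$ with rational coefficients.

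\medskip

\nt {\bf (3.2.1)\quad Proposition.} {\it The family $J^p_d(z)$ is admissible.}

\medskip

{\bf Proof:} We may assume $d\ge0$ and $d\ne0$. By (3.1.2), the pole of $J_d|_p$ at $\hbar=0$ has order at most $|d|$. Homogeneity then gives
$$J^p_d(z)=z^{-c_1(d)}J_d|_p(1/z)=O(z^{|d|-c_1(d)})\qquad(z\to\infty),$$
and (c) follows from (2.1.3).

The expansion of $J_d|_p$ in $1/\hbar$ has coefficients polynomial in $\lambda$, so $J^p_d(z)$ is regular at $z=0$. The coefficients of $B$ and the factors $\omega J_{d-m\beta}|_{p'}(\omega)/E$ are homogeneous in $\lambda$, so they become constant multiples of powers of $z$. By (3.1.2), $J^p_d$ therefore has at most simple poles, located at the points $z_0=-m/\chi$. This proves (a). Since $z_0\omega=1$, we also get
\begin{equation}
\lim_{z\to z_0}(z\chi+m)\,J^p_d(z)=J^{p'}_{d-m\beta}(z_0)\big/E(z_0\lambda).\tag{3.2.2}
\end{equation}

A $T$-equivariant bundle on $\PP^1$ is a sum of equivariant line bundles \cite{Kum}. Split $TF$ in this way along the invariant curve and pull back to $C_0$. The summand with weight $u$ at $p$ has some degree $\delta_u\ge0$. Its weight at $p'$ is $u+\delta_u\omega$, and its sections have weights $u+k\omega$ for $0\le k\le\delta_u$. So $E$ is the product of the $u+k\omega$ over all $u$ and $1\le k\le\delta_u$, with the single zero factor ($u=\chi$, $k=m$) left out. Let $z\to z_0$ in the identity
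$$\Gamma_p(z)\prod_u\prod_{k=1}^{\delta_u}(zu+k)=\prod_u\Gamma(1+zu+\delta_u).$$
Using $z_0\omega=1$ again, we find
\begin{equation}
\lim_{z\to z_0}(z\chi+m)\,\Gamma_p(z)=\Gamma_{p'}(z_0)\big/E(z_0\lambda).\tag{3.2.3}
\end{equation}
The left side is finite and nonzero. Dividing (3.2.2) by (3.2.3) gives (b). \qed

\section{The formula as a lattice sum.}

\nt {\bf (4.1)\quad Roots and weights.}

Let $A$ be the space of complex arrays $y=(y_{i,j})$, with $1\le i\le l+1$ and $1\le j\le s_i$. Let $W$ be the group of permutations of the entries within each of the first $l$ rows, and let $\sigma(y)\in\CC^l$ be the vector of sums of these rows. Let $\Lambda\subset A$ be the lattice of integer arrays whose last row is zero. The letters $\alpha$ and $\rho$ will run over the linear forms
$$\alpha=y_{i,j}-y_{i,j'}\quad(j\ne j'),\qquad\qquad\rho=y_{i,j}-y_{i+1,j'},$$
with $i\le l$. In this notation
\begin{equation}
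I_d=\sum_{D\in\Lambda,\ D\ge0,\ \sigma(D)=d}\ \
\frac{\prod_\alpha[\alpha(H)]_{\alpha(D)}}{\prod_\rho[\rho(H)]_{\rho(D)}}.\tag{4.1.1}
\end{equation}
For each $D$ in the sum, $\sum_\alpha\alpha(D)=0$ and $\sum_\rho\rho(D)=c_1(d)$. In particular $I_d$ is homogeneous of degree $-c_1(d)$.

We recall why (4.1.1) defines a cohomology class. Regard the $H_{i,j}$ as variables, and let $\Delta$ be the product of the $\alpha(H)$ with $j<j'$. Since
$$[u]_m[-u]_{-m}=(-1)^m(u+m\hbar)/u,$$
the coefficients of $\Delta I_d$, expanded in $1/\hbar$, are polynomials. They are $W$-anti-invariant, hence divisible by $\Delta$. So the coefficients of $I_d$ are $W$-invariant polynomials in the Chern roots.

\medskip

\nt {\bf (4.2)\quad Restriction to a fixed point.}

Let $x^p\in A$ be an array whose $i$th row lists the $\lambda_a$, $a\in P_i$. The order is arbitrary, except that the last row is $(\lambda_1,\dots,\lambda_n)$. When $p$ is understood, we label the positions in row $i$ by the elements of $P_i$. The restriction $I_d|_p$ is given by setting $H=x^p$ in (4.1.1). As in (3.2), let $I^p_d(z)$ be the function obtained by setting $H=zx^p$ and $\hbar=1$.

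Consider the $W$-invariant meromorphic function
$$\varphi(y)=\frac{\prod_\alpha\Gamma(1+\alpha(y))}{\prod_\rho\Gamma(1+\rho(y))}$$
on $A$. For $\hbar=1$ we have $[u]_m=\Gamma(1+u+m)/\Gamma(1+u)$, so the $D$th term of (4.1.1) is $\varphi(H+D)/\varphi(H)$.

Call $z$ {\it general} if $z(\lambda_a-\lambda_b)\notin\ZZ$ for all $a\ne b$. This excludes a discrete set. For general $z$, the function $\varphi$ is holomorphic at every point of $zx^p+\Lambda$. In $\varphi(zx^p)$, the factors with $\rho=y_{i,a}-y_{i+1,b}$ and $b\in P_i$ cancel the numerator, those with $b=a$ being equal to $1$. The other $\rho$ give the weights (2.1.1). Thus $\varphi(zx^p)=1/\Gamma_p(z)$, and
\begin{equation}
\frac{I^p_d(z)}{\Gamma_p(z)}=\sum_{D\in\Lambda,\ \sigma(D)=d}\varphi(zx^p+D)
\qquad\mbox{for general $z$ and all $d\in\ZZ^l$.}\tag{4.2.1}
\end{equation}
We have dropped the condition $D\ge0$ because all the added terms vanish. Indeed, $\varphi(zx^p+D)$ contains the factors $1/\Gamma(1+D_{i,a}-D_{i+1,a})$ for $a\in P_i$. It is therefore zero unless $D_{i,a}\ge D_{i+1,a}\ge\dots\ge D_{l+1,a}=0$ for all such $i$ and $a$.

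\section{Proof of Theorem 1 and the isotropic case.}

\nt {\bf (5.1)\quad A reflection lemma.}

\medskip

\nt {\bf (5.1.1)\quad Lemma.} {\it Let $Y$ be a finite set which is the intersection of a coset $x+\Lambda$ with a $W$-invariant subset of $A$. Then
$$\Phi_Y(\varepsilon)=\sum_{y\in Y}\varphi(y+\varepsilon)$$
is holomorphic in a neighborhood of $\varepsilon=0$ in $A$.}

\medskip

{\bf Proof:} The function $1/\Gamma$ is entire, and $\Gamma(1+u)\Gamma(1-u)=\pi u/\sin\pi u$. So near $0$, the only possible poles of $\Phi_Y$ are simple poles along the hyperplanes $\alpha(\varepsilon)=0$ for which $\alpha(x)\in\ZZ$. Take such an $\alpha=y_{i,j}-y_{i,j'}$, and let $w\in W$ exchange these two entries. On $x+\Lambda$ the two entries differ by an integer, so $w$ preserves $x+\Lambda$, and hence $Y$. It follows that $\Phi_Y(w\varepsilon)=\Phi_Y(\varepsilon)$. A function invariant under a reflection cannot have a pole of odd order along its mirror. So $\Phi_Y$ has no poles near $0$. \qed

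\medskip

\nt {\bf (5.2)\quad Comparison of the two sides.}

\medskip

\nt {\bf (5.2.1)\quad Proposition.} {\it The family $I^p_d(z)$ is admissible.}

\medskip

{\bf Proof:} (a) Fix $z_0\in\CC$, put $x=z_0x^p$, and let
$$Y=\{y\in x+\Lambda\ :\ \sigma(y)=\sigma(x)+d,\ \ \max|y_{i,j}|\le R\}.$$
For large $R$, this finite set contains every $x+D$ with $D\ge0$ and $\sigma(D)=d$. Then (4.2.1) reads
$$I^p_d(z)/\Gamma_p(z)=\Phi_Y\big((z-z_0)x^p\big)$$
for general $z$. By Lemma (5.1.1) the left side is holomorphic at $z_0$, with value $\Phi_Y(0)$.

(b) Let $z_0=-m/\chi$. We may take for $x^{p'}$ the array obtained by applying $r_\chi$ to each entry in the first $l$ rows of $x^p$. This changes each entry by an integer multiple of $\chi$, and by (2.1.2) it changes $\sigma$ by $-\chi\beta$. So $x'=z_0x^{p'}$ satisfies
\begin{equation}
x'+\Lambda=x+\Lambda,\qquad\sigma(x')+(d-m\beta)=\sigma(x)+d.\tag{5.2.2}
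\end{equation}
If $R$ is large enough for both, the pairs $(p,d)$ and $(p',d-m\beta)$ therefore give the same set $Y$. Both values to be compared are $\Phi_Y(0)$.

(c) For $u\ne0$ and $\hbar=1$, the rational function $[zu]_k$ has degree $k$ in $z$. Among the $\alpha$ and $\rho$, only the forms $y_{i,a}-y_{i+1,a}$ vanish at $x^p$, and they contribute constants. Hence each nonzero term of $I^p_d(z)$ has degree
$$-c_1(d)+\sum_{i=1}^l\sum_{a\in P_i}(D_{i,a}-D_{i+1,a})\ \le\ |d|-c_1(d).$$
For $d\ne0$ this is negative by (2.1.3). \qed

\medskip

{\bf Proof of Theorem 1:} By (2.2.2), (3.2.1) and (5.2.1), we have $J^p_d(z)=I^p_d(z)$ whenever the $\lambda_a$ are linearly independent over $\QQ$. Such $\lambda$ are dense, and the rational functions $J_d|_p$ and $I_d|_p$ are homogeneous of the same degree, so they are equal. This holds at every fixed point, so $J_d=I_d$ in equivariant cohomology. Setting $\lambda=0$ in each coefficient of the expansion in $1/\hbar$ gives the formula in ordinary cohomology. \qed

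\medskip

\nt {\bf (5.3)\quad Isotropic flags.}

Give $\CC^n$ a nondegenerate skew or symmetric form which pairs the $a$th basis vector with the $\bar a$th, where $\bar a=n+1-a$. Suppose $2s_l\le n$, and let $X\subset F$ be the manifold of isotropic flags. It is the transverse zero locus of a section of $\wedge^2S_l^\vee$ or ${\rm Sym}^2S_l^\vee$. The Chern roots of this bundle are the $\mu(H)$, where $\mu$ runs over the forms $y_{l,j}+y_{l,j'}$, with $j<j'$ in the skew case and $j\le j'$ in the symmetric case. Replace $T$ by the subtorus preserving the form, so that $\lambda_{\bar a}=-\lambda_a$. Let $J_d^X$ be the sum of the coefficients of the $J$-function of $X$ over the curve classes of degree $d$.

\begin{theorem}
Suppose that the form is skew, or that it is symmetric and $n-s_l-s_{l-1}\ge3$. Then $J^X_d$ is obtained from {\rm (4.1.1)} by multiplying the $D$th term by $\prod_\mu[\mu(H)]_{\mu(D)}$. This holds in both equivariant and ordinary cohomology.
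\end{theorem}

{\bf Proof:} Each component of $X$ is homogeneous. The fixed points are the coordinate flags with $P_l\cap\bar P_l=\emptyset$, and the tangent weights at each are pairwise nonproportional roots of the symplectic or orthogonal group. The invariant curves are as described in (2.1). The number $c_1(d)$ decreases by $\sum_\mu\mu(D)$, so the coefficient of $d_l$ in (2.1.3) becomes $n-s_l-s_{l-1}+1$ in the skew case and $n-s_l-s_{l-1}-1$ in the symmetric case. It is still at least $2$. Thus (2.2) and \S3 apply to $X$, with the $\lambda_a$ for $a\le n/2$ chosen linearly independent over $\QQ$.

Multiply $\varphi$ by $\prod_\mu\Gamma(1+\mu)$. Then (4.2.1), (5.2.2) and condition (c) hold as before. The argument of (4.1) shows that $I^p_d$ is regular at $z=0$. It remains to check (a) and (b) at a point $z_0\ne0$. Put $x=z_0x^p$. If no $\mu(x)$ is an integer, the new $W$-invariant factor is holomorphic on $x+\Lambda$, and the proofs of (5.1.1) and (5.2.1) are unchanged.

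Suppose that $\mu(x)=z_0(\lambda_a+\lambda_b)\in\ZZ$, with $a,b\in P_l$. The $\lambda_c$, $c\in P_l$, are linearly independent over $\QQ$, so no $\alpha$ and no other $\mu$ takes an integer value at $x$. Hence $\Gamma(1+\mu)$ is the only factor of $\varphi$ with poles on $x+\Lambda$. Put $t=z(\lambda_a+\lambda_b)$. In $\varphi(zx^p+D)$, this factor and the one for $\rho=y_{l,a}-y_{l+1,\bar b}$ combine to
$$\Gamma(1+t+D_{l,a}+D_{l,b})\big/\Gamma(1+t+D_{l,a}),$$
which for $D\ge0$ is a polynomial in $t$. This proves (a).

For (b), assume also that $z_0\chi\in\ZZ$ for a root $\chi$. If $a\ne b$, one of the remaining factors is $1/\Gamma(1+t+D_{l,b})$. If $a=b$, the form is symmetric and $\chi$ is proportional to $\lambda_a$. Then $n$ is odd, $\chi=\pm\lambda_a$, and the zero weight of $\CC^n$ gives a factor $1/\Gamma(1+z\lambda_a+D_{l,a})$. In both cases this factor vanishes at $z_0$ when $D\ge0$ and $\mu(x+D)<0$. On the other hand, if $D\in\Lambda$ and $\mu(x+D)\ge0$, then $\varphi$ is holomorphic at $x+D$, and by continuity it vanishes there unless $D\ge0$. So the value of $I^p_d/\Gamma_p$ at $z_0$ is the sum of $\varphi(y)$ over
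$$\{y\in x+\Lambda\ :\ \sigma(y)=\sigma(x)+d,\ \ \mu(y)\ge0\}.$$
The same reasoning applies to $(p',d-m\beta)$, and by (5.2.2) it gives the same set. This proves (b), and we conclude as for Theorem 1. \qed

\medskip

\nt {\bf Remark.} For the Lagrangian Grassmannian, Theorem 2 is \cite[Theorem 2]{BCK2}. The root factors contribute a sign $(-1)^{(s_1-1)d}$, which in the arXiv version of that paper appears in the proof but not in the displayed statement. Some hypothesis is needed in the symmetric case: for a conic ($n=3$, $l=s_1=1$) the formula is nonzero in degree $d=1$, although there are no curves of that degree.

\end{document}
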